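# Which slabs fixate? Coarsening dynamics in higher dimension and codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damron, Kogan, Newman and Sidoravicius determined when zero-temperature Glauber dynamics fixates on $\mathbb Z^2\times\{0,\dots,k-1\}$. We solve this problem for every slab with $d\ge2$ infinite directions and any number of finite directions, each with its own length and its own free or periodic boundary condition. Apart from the slabs in which all degrees are odd, exactly five slabs fixate. Three of the five are new. We also show that for $d\ge 3$ and any finite regular simple graph $H$ of positive degree, $\mathbb Z^d\times H$ fixates if and only if that degree is odd.

## 1. Introduction

Let $H$ be a finite loopless multigraph without isolated vertices, and let $\mathbb Z^d\times H$ be the Cartesian product. Neighbours are counted with multiplicity. Initially the spins $\sigma_v(0)\in\{\pm1\}$ are i.i.d., equal to $+1$ with probability $p\in(0,1)$. Each site has a rate-one Poisson clock. When it rings, the site adopts the majority spin of its neighbours, and ties are broken by a fair coin.

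The graph *fixates* if almost surely every site flips only finitely often. A positive density of sites never flips (see §2). So, by ergodicity, if the graph does not fixate then fixating and non-fixating sites both have positive density.

For $k\ge2$, let $P_k$ and $C_k$ be the path and the cycle on $\{0,\dots,k-1\}$. They encode free and periodic boundary conditions. As in [1, 2], $C_2$ is a double edge. A *box* is a Cartesian product of one or more such paths and cycles.

### Previous results

Nanda, Newman and Stein [3] proved that each site makes finitely many energy-lowering flips. This gives fixation when all degrees are odd. Damron, Kogan, Newman and Sidoravicius [1, 2] proved that

- $\mathbb Z^2\times P_k$ fixates if and only if $k=2$;
- $\mathbb Z^2\times C_k$ fixates if and only if $k\le3$.

To my knowledge, this is the best previous classification for slabs with $d\geq2$. In related work, Tessler [4] proved an "almost freezing" result for products with large cliques. De Santis and Lelli [5] studied when no site of a planar quasi-transitive graph fixates. De Santis [6] showed that fixation is algorithmically decidable for one-dimensional quasi-transitive graphs. Non-fixating sites in finite hypercubes are constructed in [7].

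### New results

All statements hold for every $p\in(0,1)$.

**Theorem 1.** *Let $d\ge2$ and let $H$ be a box. Then $\mathbb Z^d\times H$ fixates if and only if all its degrees are odd or it is one of*
$$
\mathbb Z^2\times C_2,\qquad \mathbb Z^2\times C_3,\qquad \mathbb Z^3\times C_2,\qquad \mathbb Z^2\times C_2^{2},\qquad \mathbb Z^2\times C_2^{3}.
$$

**Corollary 2.** *Let $d\ge1$ and $k\ge2$. The free slab $\mathbb Z^d\times P_k$ fixates if and only if $d=1$ or $k=2$. The periodic slab $\mathbb Z^d\times C_k$ fixates if and only if $d=1$ or $d+k\le5$.*

**Theorem 3.** *Let $d\geq3$ and let $H$ be any finite simple graph whose degrees are all even and positive. Then $\mathbb Z^d\times H$ does not fixate. Hence, for regular simple $H$ of positive degree, $\mathbb Z^d\times H$ fixates if and only if the degree is odd.*

The classification in [1, 2] is the case $d=2$ of Corollary 2. We do not assume it, and our method gives a short new proof of it. The example $\mathbb Z^2\times C_3$ shows that Theorem 3 fails for $d=2$. For $d=1$ we treat only a single finite factor.

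Sections 2–4 prove fixation by encoding limit configurations as solutions of a discrete median equation. Section 5 proves non-fixation by explicit constructions, and Section 6 assembles the theorems.

## 2. Limit configurations and rank functions

For a vertex set $A$ in a multigraph and any vertex $v$, define the *surplus*
$$
s_A(v)=\#\{\text{neighbours of }v\text{ in }A\}-\#\{\text{neighbours of }v\text{ outside }A\}.
$$
Put $s(A)=\inf_{v\in A}s_A(v)$, with $s(\emptyset)=\infty$. Then
$$
s(A\cup B)\ge\min\{s(A),s(B)\},\qquad s(A\times B)=s(A)+s(B),
$$
and $s(H)$ is the minimum degree $\delta(H)$. Following [5, 6], call $A$ *stable* if $s(A)\ge1$. A finite monochromatic stable set never changes.

The *column* at $x\in\mathbb Z^d$ is $\{x\}\times H$. Neighbours in the same column are *vertical*, and the others are *horizontal*. The surplus splits accordingly into two parts.

Write $\Lambda_n=[-n,n]^d$; all intervals are integer intervals. A subset of $\mathbb Z^d$ is *thick* if it is a union of translates of $\{0,1\}^d$. If $D$ is thick, then $D\times H$ is stable. Call $x$ a *seed* if it lies in a cube $2z+\{0,1\}^d$ above which $\sigma(0)$ is constant. Seed columns never change.

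Let $\Omega$ be the random set of subsequential limits of $\sigma(t)$ as $t\to\infty$, in the product topology. It is nonempty and closed. A flip at $v$ is *legal* if $v$ disagrees with at least half of its neighbours. The next lemma restates tools from [1, 3].

**Lemma 4.** *Almost surely, $\Omega$ is closed under legal flips, and in no $\sigma\in\Omega$ does a site disagree with more than half of its neighbours.*

*Proof.* Fix a pattern $\xi$ on a finite set containing $v$ and its neighbours, such that the flip at $v$ is legal. Whenever $\xi$ is present, there is a uniformly positive conditional probability that the next ring in this set occurs within unit time and flips $v$. By the conditional Borel–Cantelli lemma, if $\xi$ occurs at arbitrarily large times, then almost surely so does this transition. There are countably many pairs $(\xi,v)$, so the first claim follows.

For the second claim, it now suffices to show that each site makes finitely many energy-lowering flips. Let $e(t)$ be the expected number of disagreeing edges per column, with each edge shared equally between its endpoints. By translation invariance, $e(0)-e(t)$ is the expected net number of disagreements removed by flips in one column up to time $t$. No flip increases the number of disagreements. So the expected number of energy-lowering flips in a column is at most $e(0)$. ∎

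**Definition.** A *rank function* is a map $h:\mathbb Z^d\times H\to[-\infty,\infty]$ whose finite values are pairwise distinct, such that:

1. the sets $\{h=+\infty\}$ and $\{h=-\infty\}$ are stable;
2. if $h(v)$ is finite, then exactly half of the neighbours of $v$ are higher than $v$, and half are lower.

"Higher" and "lower" always refer to strict inequalities between values of $h$. We call a site finite or infinite according to its value. If $h$ is a rank function, so is $-h$.

**Lemma 5.** *Almost surely, every $\sigma\in\Omega$ equals $\operatorname{sgn}h$ for a rank function $h$ that is finite wherever a flip is legal, and is constant and infinite on each seed column.*

*Proof.* Let $B_0=\{\sigma=+1\}$ and $B_n=B_{n-1}\cup\{v:s_{B_{n-1}}(v)\ge0\}$. Put $h=-n$ on $B_n\setminus B_{n-1}$ and $h=-\infty$ outside $\bigcup_n B_n$. The set $\{h=-\infty\}$ is stable and contains every stable set of minus spins. Define $h$ on $B_0$ symmetrically, with values in $\{1,2,\dots,+\infty\}$.

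A legal flip to $+1$ stays legal when other spins become $+1$. By induction, Lemma 4 and closedness of $\Omega$, every set between $B_{n-1}$ and $B_n$ is therefore the plus set of an element of $\Omega$. For $v\in B_n\setminus B_{n-1}$, Lemma 4 gives
$$
0\le s_{B_{n-1}}(v)\le s_{B_n\setminus\{v\}}(v)\le0 .
$$
So half of the neighbours of $v$ lie in $B_{n-1}$, and the other half lie outside $B_n$. This is property 2 at $v$. Positive values are handled symmetrically. Finally, perturb the finite values by less than $1/2$ to make them distinct. ∎

If $v$ flips infinitely often, then by compactness its flip is legal in some $\sigma\in\Omega$. **To prove fixation, it therefore suffices to show that almost surely no rank function that is constant on seed columns has a finite value.** When all degrees are odd, this is immediate from property 2.

## 3. Short fixation proofs

Let $m(x)$ and $M(x)$ be the minimum and maximum of $h$ on the column at $x$. We need two facts about $\mathbb Z^d$.

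**Lemma 6.**

*(a) Almost surely, every nonempty stable subset of $\mathbb Z^d$ contains a seed.*

*(b) Suppose arrows are drawn between neighbouring points of $D\subset\mathbb Z^d$, at most one per ordered pair. If out-degree exceeds in-degree at every point of $D$, then $D=\emptyset$.*

*Proof.* (a) Schonmann [8] proved the following. Starting from an i.i.d. subset of $\mathbb Z^d$ of any positive density, repeatedly adding points with at least $d$ neighbours in the set almost surely fills $\mathbb Z^d$. The seeds stochastically dominate such an i.i.d. set of small density. The complement of a stable set is closed under the adding rule, which proves (a). (Bootstrap percolation was also used in [1], for $\mathbb Z^2\times C_2$.)

(b) Sum out-degree minus in-degree over $D\cap\Lambda_n$. This gives $|D\cap\Lambda_n|\le|D\cap(\Lambda_{n+1}\setminus\Lambda_n)|$, so a nonempty $D$ would grow exponentially. ∎

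**Proposition 7.** *If $d\ge2$ and $d+k\le5$, then $\mathbb Z^d\times C_k$ fixates.*

*Proof.* Let $h$ be a rank function that is constant on seed columns, and let $D=\{x:m(x)<M(x)\}$. Every column with a finite site lies over $D$, so it suffices to show that $D=\emptyset$.

For $x\in D$, let $X(x)$ be the set of neighbours $y$ with $M(y)>M(x)$ or $M(y)=M(x)=+\infty$. Define $Y(x)$ in the same way for $-h$. All degrees equal $2d+2$. Consider a highest site of the column at $x$.

- If $M(x)$ is finite, its $d+1$ higher neighbours are all horizontal. So $|X(x)|\ge d+1$.
- If $M(x)=+\infty$, it has at least $d+2$ equal neighbours, of which at most $k-2$ are vertical. So $|X(x)|\ge d+4-k\ge2d-1$. If it is the only site of its column with value $+\infty$, then also $|X(x)|\ge d+2$.

The same bounds hold for $Y(x)$.

Suppose both extremes at $x$ are infinite. Since $k\le3$, one of them is attained only once, so $|X(x)\cap Y(x)|\ge d+1$. Hence these points $x$ form a stable set with no seed. By Lemma 6(a), there are none.

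Now draw arrows from each $x\in D$ to the points of $X(x)\cap Y(x)$, which lie in $D$. If $M(x)$ is finite, no arrow into $x$ comes from $X(x)$. The same holds for $m(x)$ and $Y(x)$.

If exactly one extreme at $x$ is finite, the out-degree is at least $d$ and the in-degree is at most $d-1$. If both are finite, the in-degree is at most
$$
2d-|X(x)\cup Y(x)|\le|X(x)\cap Y(x)|-2 .
$$
Lemma 6(b) gives $D=\emptyset$. ∎

**Proposition 8.** *No rank function on $\mathbb Z^2\times C_2^2$ has a finite value. Hence this slab fixates.*

*Proof.* Each column is a 4-cycle with double edges, and all degrees equal 8. An infinite site has at most three unequal neighbours, so it has an equal vertical neighbour. Thus a column containing both $+\infty$ and $-\infty$ consists of an adjacent pair of each.

If $M(x)$ is finite, all four horizontal neighbours of the highest site are higher. So $M(y)>M(x)$ for all $y\sim x$. This forces $M(y)=+\infty$, since otherwise the same argument would give $M(x)>M(y)$. The analogous statement holds for $m$.

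Suppose the column at $x$ has a finite site. Replacing $h$ by $-h$ if necessary, assume $M(x)$ is finite. Let $o\in H$ attain it, let $a,b$ be the neighbours of $o$, and let $c$ be the opposite vertex.

Each of the four adjacent columns has value $+\infty$ at $a$ or at $b$. Each of $(x,a)$ and $(x,b)$ has the higher double neighbour $(x,o)$, so it has at most two higher horizontal neighbours. Hence each has exactly two, is finite, and is higher than $(x,c)$. Moreover, exactly two adjacent columns have value $+\infty$ at $a$.

The site $(x,c)$ has no equal vertical neighbour, so it is finite. Thus $m(x)$ is finite, and every adjacent column also contains $-\infty$. Each site of an adjacent column then has three unequal neighbours: one double vertical neighbour and the finite site over $x$. So $h$ agrees on that column and on its three other adjacent columns.

Passing through the diagonal neighbours of $x$, we find that all four columns adjacent to $x$ agree. But exactly two of them have value $+\infty$ at $a$, a contradiction. ∎

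**Proposition 9.** *The strips $\mathbb Z\times P_k$ and $\mathbb Z\times C_k$ fixate.*

*Proof.* Here finite sites have degree 4, and infinite sites have at most one unequal neighbour. Suppose a finite site exists. There is a seed to its left, so some column $x$ has a finite site while column $x-1$ has none.

Let $I\subset H$ be a component of the finite sites of column $x$, with outer boundary $\partial I$. For $u\in I$, the site $(x-1,u)$ differs from $(x,u)$, so it equals its vertical neighbours. Thus $h(x-1,\cdot)$ is constant on $I\cup\partial I$, say $-\infty$. For $u\in\partial I$, the infinite site $(x,u)$ has an unequal vertical neighbour, so $h(x,u)=h(x-1,u)=-\infty$. The highest site of $\{x\}\times I$ now has three lower neighbours, a contradiction. ∎

## 4. The slab $\mathbb Z^2\times C_2^3$

This case needs a deterministic structure result followed by a percolation argument.

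**Proposition 10.** *Let $h$ be a rank function on $\mathbb Z^2\times C_2^3$. If a column has a finite site, then its other seven sites are infinite, five of one sign and two of the other.*

### 4.1 Local rules

Each site has three *cube neighbours*, each of weight 2, and four horizontal neighbours. The total weight of its lower neighbours is 5 if the site is finite, and at most 4 otherwise. The same holds for its higher neighbours.

A *direction* at $x$ is a neighbour $y$ of $x$. The site $(x,u)$ *rises* towards $y$ if $h(y,u)>h(x,u)$, and *falls* towards $y$ if $h(y,u)<h(x,u)$. A *peak* is a site with two lower cube neighbours, and a *pit* is a site with two higher ones. Counting weights gives the following rules, together with their duals for $-h$.

**(R1)** No site has three lower cube neighbours. Every finite site is a peak or a pit. A peak is of one of two kinds. Either it has value $+\infty$ and falls in no direction, or it is finite, falls in exactly one direction (its *back* direction), and rises in the other three (its *forward* directions). Dually, the back direction of a finite pit is the one in which it rises.

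**(R2)** A site that has a lower cube neighbour and falls in three directions is a finite pit. By the dual rule, a site of value $-\infty$ with a higher cube neighbour rises in at most two directions.

A *child* of a finite peak $(x,o)$ is a peak $(y,o)$ such that $y$ is a forward direction of $(x,o)$. By (R1), a child is finite and has back direction $x$.

**(R3)** Let $(y,o)$ be a child of $(x,o)$, and let $y'$ be a direction at $x$ perpendicular to $y$. Suppose that $y'$ is the back direction of $(x,o)$, or that $(y',o)$ is also a child. Then $(y+y'-x,o)$ is not a child of $(y,o)$, because it falls towards both $y$ and $y'$. In particular, if a peak has three children, each of them has at most one child.

### 4.2 Shapes of columns

A finite site has *position* $i$ if exactly $i-1$ sites of its column are lower. By (R1), for any threshold that is not a value of $h$, neither the sites below it nor those above it induce a subgraph of the cube with an isolated vertex. Hence positions lie in $\{3,4,5,6\}$.

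Suppose a column has a finite site in position 4 or 5, and let $L$ be its four lowest sites. Then $L$ or $L^c$ is obtained by attaching this finite site to a three-vertex path. So $L$ and $L^c$ are both faces, both stars, or both induced four-vertex paths. In the last two cases, call the column *irregular*. All other columns are *regular*.

**Lemma 11.** *An irregular column has exactly four finite sites. They are leaves of $L$ or $L^c$, and they have four different back directions. All sites of $L$ are pits, and all sites of $L^c$ are peaks. In particular, the lower cube neighbours of a finite peak are pits, and the higher cube neighbours of a finite pit are peaks.*

*Proof.* Let the column lie over $x$. Choose a threshold $t$, not a value of $h$, between $L$ and $L^c$. Say that the leaves are *separated at $y$* if $h(y,\cdot)<t$ on the leaves of $L$ and $h(y,\cdot)>t$ on the leaves of $L^c$.

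If the leaves are separated at $y$, then those of $L$ are pits at $y$ and those of $L^c$ are peaks at $y$. For stars, this holds because the six leaves form an alternating hexagon. For paths, a leaf $u$ of $L$ is adjacent to one leaf of $L^c$, and shares its other two cube neighbours with the other leaf $w$ of $L^c$. The third cube neighbour of $w$ is a leaf of $L$. By (R1) at $w$, one of the shared neighbours is above $t$, so $u$ is a pit. The claim for $L^c$ is dual.

At least one leaf is finite at $x$, namely the site in position 4 or 5. Suppose some direction $y$ is not the back direction of any finite leaf. Towards $y$, the infinite leaves keep their values, the finite leaves of $L$ fall, and the finite leaves of $L^c$ rise. So the leaves are separated at $y$. By (R1), the same leaves are finite at $y$, all with back direction $x$.

We can repeat this step along any non-backtracking walk. Going around a unit square changes the value of a finite leaf strictly monotonically and returns it to its starting value, which is impossible.

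So all four directions are back directions of finite leaves. A column has at most four finite sites, so there are exactly four, two in $L$ and two in $L^c$. The remaining sites form an adjacent pair of value $-\infty$, which are pits, and an adjacent pair of value $+\infty$, which are peaks. ∎

Given a finite peak $o$, write $a,b$ for its lower cube neighbours and $c$ for the higher one. Label the other vertices $ab,ac,bc,abc$ in the usual way. In a regular column, finite sites in positions 3 and 5 are pits. So a finite peak in a regular column has one of two types.

- **Type 4.** The sites below $o$ are $a,b,ab$. Both $a$ and $b$ are pits.
- **Type 6.** The sites below $o$ consist of a face and one further site, the *spur*. Either the spur is $b$ and the face is $\{a,ab,ac,abc\}$, or the spur is $a$ and the face is $\{b,ab,bc,abc\}$. The spur is a pit, and it is at least as high as every site of the face.

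For the last assertion, either all five sites equal $-\infty$, or there is a finite site in position 5 and regularity forces it to be the spur.

### 4.3 Proof of Proposition 10

We first show that there are no peaks of type 4.

Let $(x,o)$ be one. At least two adjacent sites below it equal $-\infty$, so we may assume $h(x,a)=h(x,ab)=-\infty$. Call a forward direction of $(x,o)$ *free* if $(x,b)$ does not rise towards it. There are two or three free directions.

If $y$ is free, then $h(y,a)=-\infty$ and $h(y,b)\le h(x,b)$. Thus $(y,o)$ is a child, with lower cube neighbours $a$ and $b$.

**Case 1: three free directions.** Let $y$ be free. If $a$ or $b$ is a pit at $y$, it is either infinite or has back direction $x$. In both cases it rises in no forward direction of $(y,o)$. If both were pits, $(y,o)$ would have three children, contrary to (R3).

So, by Lemma 11, the column at $y$ is regular, and $(y,o)$ has type 6. Its spur has value at most $h(x,b)$. Therefore $(x,abc)$ falls towards $y$, and so does one of $(x,ac)$ and $(x,bc)$.

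This holds in three directions. Since $(x,abc)$ has the lower cube neighbour $ab$, it is a finite pit by (R2). So $(x,ac)$ and $(x,bc)$ are higher than it, and both are peaks. Together they fall in at most two directions, a contradiction.

**Case 2: two free directions.** Now $(x,b)$ is finite. Let $y$ be free.

Suppose $(y,b)$ is a pit. It rises towards $x$, so it is finite and has the same back direction as $(y,o)$. By Lemma 11, the column at $y$ is regular. If $(y,o)$ has type 4, it has three free directions. If it has type 6, its spur is $b$, and $(y,b)$ is a type 4 peak of $-h$ with three free directions. Both possibilities contradict Case 1.

So $(y,b)$ is not a pit. Hence the column at $y$ is regular, $(y,o)$ has type 6 with spur $a$, and $h(y,b)=-\infty$. The spur $(y,a)$ rises in no direction. The site $(y,b)$ rises towards $x$, so by (R2) it rises in at most one other direction. We conclude:

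> For each free $y$, the peak $(y,o)$ has at least two children $(z,o)$ with $h(z,b)=-\infty$.

Name the eight points around $x$ by compass directions, so that $\mathsf W$ is the back direction of $(x,o)$ and $\mathsf N$ is free. By (R3), $(\mathsf{NW},o)$ is not a child of $(\mathsf N,o)$. So $(\mathsf{NE},o)$ is a child, and $h(\mathsf{NE},b)=-\infty$. By (R3) again, $(\mathsf E,o)$ is not a child of $(x,o)$. Thus $\mathsf E$ is not free and $\mathsf S$ is free. The same reasoning shows that $(\mathsf{SE},o)$ is a child of $(\mathsf S,o)$, with $h(\mathsf{SE},b)=-\infty$.

It follows that both $(\mathsf E,b)$ and $(\mathsf E,o)$ fall towards $x$, $\mathsf{NE}$ and $\mathsf{SE}$. Also, $a$ and $ab$ are pits of value $-\infty$ at $x$, so they equal $-\infty$ at $\mathsf E$. By (R2), $(\mathsf E,b)$ and $(\mathsf E,o)$ are both finite pits. But they are adjacent, and the higher one has two lower cube neighbours. This contradiction excludes type 4.

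**Conclusion.** Applying this to $h$ and $-h$, we see that a regular column has no finite site in position 4 or 5. The positions of the finite sites in a column are consecutive. So a regular column has at most one finite site, in position 3 or 6.

It remains to exclude an irregular column, say at $x$. Two leaves of $L$ have at most one common cube neighbour outside $L$. So we can choose a finite pit $u'$ and a finite peak $w$ that are not adjacent. Let $u$ be the other finite pit, and let $y$ be the back direction of $u'$.

Towards $y$, no peak falls and no pit other than $u'$ rises. By Lemma 11, $u$ is still a pit at $y$ and $w$ is still a peak. By (R1), both are finite with back direction $x$. The column at $y$ has two finite sites, so it is not regular. They share a back direction, so it is not irregular either. This contradiction completes the proof. ∎

### 4.4 Fixation

We use the theorem of Gandolfi, Keane and Russo [9]. Suppose a random subset of $\mathbb Z^2$ is positively associated, invariant under translations and axis reflections, and ergodic under each of the two unit translations. Suppose the origin lies in an infinite cluster with probability strictly between 0 and 1. Then almost surely all vacant $*$-clusters are finite. Equivalently, every finite set is surrounded by an occupied circuit.

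**Proposition 12.** *The slab $\mathbb Z^2\times C_2^3$ fixates.*

*Proof.* By Lemma 5 and Proposition 10, a legal flip in an element of $\Omega$ changes the number of minus spins in its column between 5 and 6, or between 2 and 3. By compactness, the indicator that a given column of $\sigma(t)$ has at least five minus spins is therefore eventually constant. Let $\mathcal M\subset\mathbb Z^2$ be the set where it is eventually 1. For every $h$ given by Lemma 5,
$$
\mathcal M=\{x:\ h=-\infty\text{ at five or more sites of the column at }x\}.
$$

The dynamics is an attractive spin system started from a product measure. By Harris's theorem [10], each $\sigma(t)$ is positively associated. Passing to the limit, so is $\mathcal M$. The invariance and ergodicity conditions hold because $\mathcal M$ is an equivariant function of i.i.d. data. Also, $0\notin\mathcal M$ with positive probability. By [9], almost surely, if $\mathcal M$ has an infinite cluster then every point is surrounded by a circuit in $\mathcal M$.

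Suppose some $h$ given by Lemma 5 has a finite peak $(x,o)$. It has type 6, say with spur $b$, and $x\in\mathcal M$. The site $b$ is a pit of value $-\infty$, and $c,bc$ are peaks of value $+\infty$. These three keep their values in all adjacent columns. By (R2), $a$ rises in at most two directions, so $(x,o)$ has a child.

If $y$ is a forward direction and $(y,o)$ is not a child, then $h(y,a)\ge h(y,o)>-\infty$. So none of $o,a,c,bc$ equals $-\infty$ at $y$, and $y\notin\mathcal M$.

These statements apply to every finite peak. Let $T$ be the set of points carrying $(x,o)$ or one of its descendants. It is an infinite connected subset of $\mathcal M$, since $h(\cdot,o)$ strictly increases from parent to child. So some circuit $\gamma\subset\mathcal M$ surrounds $x$, and $\gamma$ meets $T$.

Take $z\in\gamma\cap T$ with $h(z,o)$ maximal. One of the two neighbours of $z$ on $\gamma$ is a forward direction. It lies in $\mathcal M$, so it carries a child of $(z,o)$. This contradicts maximality.

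Finite pits are excluded by exchanging the two signs. ∎

## 5. Non-fixation

A *trap* consists of disjoint finite stable sets $A_+,A_-$ and a site $v$ with the following property. For each sign there is a finite sequence $v_1,\dots,v_r=v$ in which every $v_i$ has at least half of its neighbours in $A_\pm\cup\{v_1,\dots,v_{i-1}\}$.

**A graph with a trap does not fixate.** With positive probability, $A_+$ is initially plus and $A_-$ is initially minus. On this event, legal flips lead from any element of $\Omega$ to either spin at $v$. By Lemma 4, $v$ flips infinitely often.

In constructing a trap, we may allow $A_-$ to be infinite. For large $n$, it can be replaced by
$$
\big(A_-\cap(\Lambda_n\times H)\big)\cup\big((\Lambda_{n+2}\setminus\Lambda_n)\times H\big).
$$

### 5.1 A criterion on the cross-section

For $d\ge2$, call $H$ *$d$-good* if there are sets $U,W\subset H$ and a vertex $o\in S:=U\cup W$ such that
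$$
\begin{gathered}
s_S(o)=0,\qquad s(U),\ s(W)\ge-1,\qquad s(S^c)\ge1-2d,\\
s(U^c),\ s(W^c),\ s(S\setminus\{o\})\ge3-2d .
\end{gathered}
$$
The next construction generalizes the interlocking structures of [1, 2].

**Lemma 13.** *If $H$ is $d$-good, then $\mathbb Z^d\times H$ has a trap.*

*Proof.* For $i=1,2$, let $R_i=\{x:|x_i|\le15,\ |x_j|\le11\text{ for }j\ne i\}$. Start with
$$
A_+=(R_1\times U)\cup(R_2\times W)\cup\big(((R_1\cup R_2)\setminus\Lambda_{13})\times H\big),
\qquad A_-=(\Lambda_{13}\times H)\setminus A_+ .
$$
The set $A_+$ is stable. Outside $\Lambda_{13}$, it consists of full columns over a thick set. Inside, its horizontal surplus is at least 2 and its vertical surplus is at least $-1$.

The set $A_-$ is also stable:

- Over $\Lambda_{11}$, its surplus is at least $2d+s(S^c)$.
- Over $R_1\setminus\Lambda_{11}$, its surplus is at least $2d-2+s(U^c)$. The same holds for $R_2$ and $W$.
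- Elsewhere, it consists of full columns over the thick set $\Lambda_{13}\setminus(R_1\cup R_2)$.

Now put $R=[0,9]^d$, $F=[0,3]^d$ and $Q=\{0,1,4,5,8,9\}^d\setminus F$. The set $Q$ is thick, and each point outside $Q$ has at most one neighbour in $Q$. Remove $R\times\{o\}$ and $Q\times H$ from $A_+$. Add $(R\setminus F)\times\{o\}$ and $Q\times H$ to $A_-$.

We check that both sets remain stable. A remaining site $(x,u)\in A_+$ is affected only if $x$ is in or adjacent to $R$, and then its horizontal surplus is at least $2d-2$. Its vertical surplus is 0 if $u=o$, and at least $s(S\setminus\{o\})$ otherwise. So $A_+$ is stable.

For $A_-$, the added set $Q\times H$ is stable. Any $x\in R\setminus(F\cup Q)$ is a non-corner point of one of the cuboids $\{y\in R:y_i\ge4\}$. So $(x,o)$ has horizontal surplus at least 2 and vertical surplus 0.

Take $v=(0,o)$. Half of its neighbours lie in $A_+$. For the minus sequence, list $F\times\{o\}$ in decreasing order of coordinate sum. Each listed site $(x,o)$ has half of its vertical neighbours in $A_-$. Its $d$ neighbours $(x+e_i,o)$ lie in $A_-$ or occur earlier in the list. ∎

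Call $K$ a *core* if it is $P_k$, $C_k$ or $P_2\times P_k$ with $k\ge3$. A core is simple and has a vertex $o_K$ of degree 2. Thus
$$
s(K)\ge1,\qquad s(K\setminus\{o_K\})\ge-1,\qquad s(\{o_K\})=-2. \tag{1}
$$
For powers of $C_2$ we use unions of subcubes, as in [7]. A subcube of $C_2^j$ with $r$ fixed coordinates has surplus $2j-4r$.

**Lemma 14.** *Every core other than $C_3$ is 2-good. So are $C_2\times K$ and $C_3\times K$ for every core $K$, and so is $C_2^4$. The graph $C_2^2$ is 3-good.*

*Proof.* For $P_k$, take $U=W=\{0,1\}$ and $o=1$. For $C_k$ with $k\ge4$, take $U=\{1,2\}$, $W=\{0,1\}$ and $o=0$.

For a product $K_1\times K_2$ with vertices $o_1,o_2$ of equal degree, take
$$
U=(K_1\setminus\{o_1\})\times K_2,\qquad W=K_1\times\{o_2\},\qquad o=(o_1,o_2).
$$
Then $s_S(o)=0$, $S\setminus\{o\}=U$ and $S^c=\{o_1\}\times(K_2\setminus\{o_2\})$. Additivity of the surplus and (1) give the following lower bounds.

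| $K_1$ | $K_2$ | $\deg o_i$ | $s(U),s(U^c)$ | $s(W),s(W^c)$ | $s(S^c)$ |
|---|---|---|---|---|---|
| $P_2$ | $P_k$, $k\geq 3$ | 1 | $0$ | $0$ | $-1$ |
| $C_2$ or $C_3$ | a core | 2 | $-1$ | $0$ | $-3$ |
| $C_2$ | $C_2$ | 2 | $0$ | $0$ | $-4$ |

The first two rows are 2-good, and the third is 3-good.

For $C_2^4$, let $E_i=\{u:u_i=1,\ u_{i+1}=0\}$, with indices modulo 4. Each $E_i$ has surplus 0. The sets $E_1\cup E_3$ and $E_2\cup E_4$ partition the nonconstant vectors, and each constant vector has half of its neighbours in each set. Take $U=W=E_1\cup E_3\cup\{0000,1111\}$ and $o=0000$. ∎

### 5.2 Four further constructions

In this subsection, $v$ itself has half of its neighbours in each of $A_+$ and $A_-$.

**Lemma 15.** *The graph $\mathbb Z^2\times H$ has a trap if $H=C_2^2\times K$ for a core $K$, or if $H=C_2^5$.*

*Proof.* In the first case, use coordinates $(a,b,t)$ and put $o=(0,0,o_K)$. In the second, use coordinates $(a_1,a_2,t,b_1,b_2)$ and put $o=0$. Define six subsets of $H$.

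| | $C_2^2\times K$ | $C_2^5$ |
|---|---|---|
| $A$ | $\{a=1\}$ | $\{a_1=1,b_2=0\}\cup\{a_2=1,b_2=0\}$ |
| $A'$ | $\{a=0\}$ | $\{a_1=a_2=0\}$ |
| $T$ | $\{b=0,t\ne o_K\}$ | $\{t=1,b_1=0\}$ |
| $T'$ | $\{t=o_K\}$ | $\{t=0\}$ |
| $Z$ | $\{b=0\}$ | $T\cup\{b_1=b_2=0\}$ |
| $B$ | $\{a=0,b=1\}$ | $\{b_1=1,a_1=a_2=0\}\cup\{b_2=1,t=0\}$ |

In both cases:

- $A,A',T',Z$ are stable, $s(T)\ge-1$ and $s(B)\ge-3$;
- $o\in A'\cap T'\cap Z$ and $T\subset Z$;
- $A\cap A'=T\cap T'=B\cap(A\cup Z)=\emptyset$;
- $s_{A\cup T}(o)=2$ and $s_B(o)=-2$.

With $Q_{i,j}=\{i,i+1\}\times\{j,j+1\}$, put
$$
\begin{aligned}
A_+&=(Q_{-1,0}\times A)\ \cup\ ([-2,4]\times\{-1,0\}\times T)\ \cup\ ((Q_{-2,-1}\cup Q_{3,-1})\times Z),\\
A_-&=(Q_{0,1}\times A')\ \cup\ ((Q_{0,-2}\cup Q_{1,-1})\times T')\ \cup\ (\mathbb Z^2\times B).
\end{aligned}
$$
These sets are disjoint. Every piece is stable by itself, except possibly the strip carrying $T$. The ends of that strip lie in the pieces carrying $Z$, and its other sites have surplus at least $2+s(T)\ge1$.

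The site $v=(0,o)$ has one horizontal neighbour in $A_+$ and three in $A_-$. Its vertical surpluses are $2$ and $-2$ respectively, so half of its neighbours lie in each set. ∎

**Lemma 16.** *The graphs $\mathbb Z^4\times C_2$ and $\mathbb Z^3\times C_2^3$ have traps.*

*Proof.* In $\mathbb Z^d$, put
$$
Q_+=\bigcup_{i<d}\big(e_i+\{0,1\}^d\big),\qquad Q_-=\{-1,0\}^{d-1}\times\{1,2\},\qquad O=\mathbb Z^d\setminus[0,2]^d .
$$
The sets $Q_\pm$ are thick, and $Q_+$ is disjoint from $Q_-\cup O$. The origin has $d-1$ neighbours in $Q_+$ and $d+1$ in $Q_-\cup O$. In both constructions, $v$ is the site with all coordinates zero.

For $\mathbb Z^4\times C_2$, let $D=[-6,6]^2\times\{-1,0\}^2$ and $E=[-4,4]^2\times\mathbb Z^2$. Define the disjoint sets
$$
\begin{aligned}
A_+&=\big((Q_+\cup(D\setminus E))\times C_2\big)\cup(D\times\{1\}),\\
A_-&=(Q_-\times C_2)\cup\big((E\cap O)\times\{0\}\big).
\end{aligned}
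$$
The set $D\setminus E$ is thick, $s_D\ge4$ on $D\cap E$, and $s(E\cap O)\ge4$. Vertical surpluses are at least $-2$, so both sets are stable. Of the ten neighbours of $v$, there are $3+2$ in $A_+$ and $5$ in $A_-$.

For $\mathbb Z^3\times C_2^3$, use coordinates $(a,b,c)$ on $H=C_2^3$. Let $X=\{a=1\}\cup\{b=1\}$, $D=[-3,2]^2\times[-3,0]$ and $E=\{-1,0\}^3$. Define the disjoint sets
$$
\begin{aligned}
A_+&=(Q_+\times H)\cup((D\setminus E)\times X)\cup\big(D\times(X\cap\{c=0\})\big),\\
A_-&=(Q_-\times H)\cup(O\times X^c)\cup(E\times\{c=1\}).
\end{aligned}
$$
The sets $D\setminus E$ and $E$ are thick, and $X$ and $\{c=1\}$ are stable. Also, $s_D\ge4$ on $E$ and $s(O)=4$, while $X\cap\{c=0\}$ and $X^c$ have surplus $-2$. So both sets are stable. Of the twelve neighbours of $v$, there are $2+4$ in $A_+$ and $4+2$ in $A_-$. ∎

### 5.3 Adding factors

**Lemma 17.** *Let $J$ be $C_2^2$, or $P_k$ or $C_k$ with $k\ge3$. Let $\Delta\in\{2,4\}$ be its maximum degree.*

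*(a) If $H$ is 2-good and $\delta(H)\ge\Delta-1$, then $H\times J$ is 2-good.*

*(b) If $\mathbb Z^d\times H$ has a trap and $\delta(H)\ge\Delta+1$, then $\mathbb Z^d\times H\times J$ has a trap.*

*(c) If $\mathbb Z^d\times H$ has a trap, then so does $\mathbb Z^{d+1}\times H$.*

*Proof.* Partition $J=J_+\sqcup\{o_J\}\sqcup J_-$ so that each of $J_\pm$ contains half of the neighbours of $o_J$.

(a) For $X\subset H$, let $\widehat X=(X\times\{o_J\})\cup(H\times J_+)$. Its complement is $(X^c\times\{o_J\})\cup(H\times J_-)$. In the layer $o_J$, surpluses are unchanged. In all other layers, they are at least $\delta(H)-\Delta\ge-1$. So $\widehat U$, $\widehat W$ and $(o,o_J)$ satisfy the definition.

(b) Choose $n\ge 1$ so that $\Lambda_n\times H$ contains $A_\pm$ and both sequences. Use the sets
$$
(A_\pm\times\{o_J\})\cup(\Lambda_n\times H\times J_\pm),
$$
and place the sequences in the layer $o_J$. Surpluses at the relevant sites of that layer are unchanged. In the other layers, they are at least $\delta(H)-\Delta\ge1$.

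(c) Repeat (b) with $J=\mathbb Z$, $o_J=0$ and $J_\pm=\{\pm1,\pm2\}$, for which $s(J_\pm)=0$. ∎

## 6. Proofs of the main results

### Proof of Theorem 3

We use Stiebitz's theorem [11]. Suppose a finite simple graph satisfies $\deg u\ge\alpha(u)+\beta(u)+1$ at every vertex, where $\alpha,\beta$ are nonnegative integer functions. Then its vertices can be partitioned into nonempty sets $A,B$ with $\deg_A\ge\alpha$ on $A$ and $\deg_B\ge\beta$ on $B$. Here $\deg_A$ counts neighbours in $A$.

Let $S\subset H$ be a minimal nonempty set with $s(S)\ge0$ and $s(S^c)\ge-2$. One exists, because $H$ itself satisfies these inequalities. We claim that $s(S)=0$.

Otherwise $s(S)\ge2$, since all degrees are even. Apply Stiebitz's theorem to the graph induced on $S$, with
$$
\alpha(u)=\tfrac12\deg_H u,\qquad\beta(u)=\deg_S u-\alpha(u)-1\ge0 .
$$
The resulting set $A\subsetneq S$ has $s(A)\ge0$. Each $u\in B$ has at most $\alpha(u)+1$ neighbours in $A$, so $s_{A^c}(u)\ge-2$. For $u\in S^c$, we have $s_{A^c}(u)\ge s_{S^c}(u)\ge-2$. This contradicts the minimality of $S$.

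Choose $o\in S$ with $s_S(o)=0$. Since $H$ is simple, $s(S\setminus\{o\})\ge-2$. Taking $U=W=S$ shows that $H$ is $d$-good for every $d\ge3$, and Lemma 13 applies. The odd-degree case was noted in §2. ∎

### Proof of Theorem 1

Fixation in the stated cases follows from §2 and Propositions 7, 8 and 12.

Conversely, suppose $H$ has a vertex of even degree. We first find a trap in $\mathbb Z^2\times H$ whenever $H\notin\{C_2,C_3,C_2^2,C_2^3\}$.

Replace pairs of factors $P_2$ by $C_4=P_2\times P_2$. If one factor $P_2$ remains, there is also a factor $P_k$ with $k\ge3$, since otherwise all degrees would be odd. Therefore either $H=C_2^j$, or
$$
H=K\times C_2^j\times J_1\times\dots\times J_r ,
$$
where $K$ is a core, $j,r\ge0$, and each $J_i$ is a path or cycle with at least three vertices. The cases are as follows.

- **$H=C_2^j$ with $j\ge4$.** Start from $C_2^4$ (Lemmas 13 and 14) or $C_2^5$ (Lemma 15). Add copies of $C_2^2$ by Lemma 17(b).
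- **$H$ has a core and $j$ is odd.** The graph $K\times C_2$ is 2-good and has minimum degree at least 3. Add the other factors by Lemma 17(a), and apply Lemma 13.
- **$H$ has a core and $j\ge2$ is even.** Lemma 15 applies to $K\times C_2^2$, which has minimum degree at least 5. Add the other factors by Lemma 17(b).
- **$H$ has a core and $j=0$.** If $K\ne C_3$, then $K$ is 2-good. If $K=C_3$, then $r\ge1$ and $C_3\times J_1$ is 2-good. Apply Lemmas 17(a) and 13.

For the four remaining cross-sections, we have traps in

- $\mathbb Z^4\times C_2$ and $\mathbb Z^3\times C_2^3$, by Lemma 16;
- $\mathbb Z^3\times C_2^2$, by Lemmas 13 and 14;
- $\mathbb Z^3\times C_3$, by the proof of Theorem 3.

Lemma 17(c) extends every one of these traps to all larger $d$. This covers all slabs not listed in the theorem. ∎

Corollary 2 follows from Theorem 1 and Proposition 9.
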